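\documentclass[aps,pra,onecolumn,amssymb,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Entanglement Range and Quantum Criticality in the Yang-Baxter Spin-$1/2$ Chain of Arbitrary Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a quantum phase transition, pairwise entanglement is often seen to change singularly in strength while staying short in range. We prove both properties for the Yang-Baxter spin-$1/2$ chain with couplings of any period $p$. The correlation length $\xi$ can diverge only along one cone of directions at a single point of the parameter space. On this cone the derivative of the nearest-neighbor concurrence grows as $\ln\xi$, with an explicit amplitude. In contrast, two spins at distance $60p$ or more are never entangled, whatever the couplings and however large $\xi$ is. This bound holds in every periodic $XX$ chain with the Fermi level in a gap, and its linear growth in $p$ is optimal. For the alternating chain we prove that only nearest neighbors can be entangled.
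\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

The entanglement between two spins is one of the simplest probes of a many-body ground state \cite{Amico08}. In the transverse Ising chain, the derivative of the nearest-neighbor concurrence diverges at the quantum phase transition (QPT), yet the computed concurrence vanishes beyond second neighbors \cite{Osterloh,Osborne}. The first observation was traced to the singularity of the ground-state energy \cite{Wu}, although the correspondence has exceptions \cite{Yang}. The second is less well understood. It concerns the \emph{entanglement range} $R$, the largest distance between two entangled spins.

Short-range interactions alone do not control $R$. Take the $XX$ chain
\begin{equation}\label{eq-XX}
H_{XX}=-\sum_n t_n\big(S_n^+S_{n+1}^-+S_n^-S_{n+1}^+\big)-\sum_n b_nS_n^z .
\end{equation}
With uniform couplings, $R$ diverges as the field approaches saturation \cite{Amico06}. With inhomogeneous couplings, the two ends of an arbitrarily long chain can be strongly entangled \cite{Campos}. For alternating bonds and fields, the concurrence of first and second neighbors was evaluated in Ref.~\cite{Hide}. General arguments for the disappearance of entanglement with distance are given in Ref.~\cite{Parez}, and there are recent proofs for thermal chains \cite{Scalet} and for certain gapped ground states \cite{Ferydouni}. We know of no earlier bound on $R$ for inhomogeneous chains that is uniform in the couplings up to a QPT.

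Chen, Xue and Ge obtained a two-spin Hamiltonian, labeled by an angle $\theta$, from a unitary solution of the Yang-Baxter equation \cite{Chen}. Hu, Xue and Ge placed it on a chain with two alternating angles and solved the model \cite{Hu}. Their plots of the nearest-neighbor concurrence single out the point $\theta_1=\theta_2=\pi/2$, where the Hamiltonian vanishes, and they concluded that inhomogeneity does not spoil the coincidence of entanglement and criticality. They found numerically that second neighbors are unentangled, and expected more distant pairs to be negligible.

This paper has two aims. The first is to prove the coincidence for every period $p$, and to identify the continuous transition hidden at the point where the Hamiltonian vanishes. The second, which needs the main new argument, is to determine the range. We show that $R<60p$ for all couplings, that $R\ge p-1$ occurs, and that $R\le1$ in the model of Ref.~\cite{Hu}. Section~\ref{sec-model} defines and diagonalizes the chain. Section~\ref{sec-ent} treats criticality and then the range, and Sec.~\ref{sec-concl} concludes. Two longer calculations are given in the Appendices.

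\section{The Periodic Yang-Baxter Chain and Its Exact Diagonalization}\label{sec-model}

In suitable energy units the Hamiltonian is \cite{Chen,Hu}
\begin{equation}\label{eq-H}
H=-\sum_n\cos\theta_n\Big[\cos\theta_n\big(S_n^z+S_{n+1}^z\big)+\sin\theta_n\big(e^{i\phi}S_n^+S_{n+1}^++e^{-i\phi}S_n^-S_{n+1}^-\big)\Big].
\end{equation}
We let $\theta_{n+p}=\theta_n$ with $p$ even, an odd period being doubled. Define
\begin{equation}
c_n=|\cos\theta_n|,\qquad t_n=c_n|\sin\theta_n|,\qquad m_n=c_{n-1}^2+c_n^2 .
\end{equation}
If $m_n=0$, spin $n$ drops out of $H$, so we assume that all $m_n>0$. Site-dependent rotations about $z$ remove $\phi$ and all signs, leaving
\begin{equation}\label{eq-Hreal}
H=-\sum_n m_nS_n^z-\sum_n t_n\big(S_n^+S_{n+1}^++S_n^-S_{n+1}^-\big).
\end{equation}
Conjugation by $\sigma^x$ on the odd sites turns this into Eq.~(\ref{eq-XX}) with $b_n=(-1)^nm_n$. These local unitaries do not change any concurrence, and from now on we use the form (\ref{eq-XX}).

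Count a down spin as a particle. The Jordan-Wigner transformation \cite{LSM} gives $H=\sum h_{xy}a_x^\dagger a_y$ up to a constant, where $h$ is the symmetric tridiagonal matrix with $h_{nn}=b_n$ and $h_{n,n+1}=-t_n$. With $\Sigma=\mathrm{diag}[(-1)^n]$ we have $\Sigma h+h\Sigma=2\,\mathrm{diag}(m_n)$, and hence
\begin{equation}
\|h\psi\|\,\|\psi\|\ge\mathrm{Re}\langle\Sigma\psi,h\psi\rangle\ge\min_n m_n\,\|\psi\|^2 .
\end{equation}
The same gap holds when $h$ is restricted to an interval. These finite chains therefore have unique ground states. They converge to the free-fermion state whose correlation matrix $K_{xy}=\langle a_x^\dagger a_y\rangle$ is the projector onto $h<0$. In terms of $G(z)=(h-z)^{-1}$,
\begin{equation}\label{eq-K}
K=\frac12-\frac1\pi\int_0^\infty\mathrm{Re}\,G(i\omega)\,d\omega
=\frac12-\frac1\pi\int_0^\infty\omega\,\mathrm{Im}\,G(i\omega)^2\,d\omega ,
\end{equation}
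as one checks on each spectral value of $h$.

The diagonalization is completed by Floquet theory \cite{Teschl}, which has long been applied to periodic $XX$ chains \cite{Derzhko}. For $t_n>0$, the $p\times p$ Bloch matrix $h(k)$ has characteristic polynomial $\pm(\prod_{n=1}^p t_n)[\Delta(z)-2\cos k]$, where $\Delta$ is a real polynomial of degree $p$. The spectrum of $h$ is the set $|\Delta|\le2$. Every critical value of $\Delta$ has modulus at least 2, and each gap contains exactly one critical point. In our model $h(k)$ is positive on the even sites and negative on the odd ones, so $p/2$ bands are filled. We choose the sign of $\Delta$, shifting $k$ by $\pi$ if necessary, so that $\Delta>2$ in the Fermi gap. The correlation length $\xi$, which is the decay length of $K_{xy}$ \cite{Kohn}, is then given by
\begin{equation}
2\cosh\eta=\max_{\rm gap}\Delta,\qquad \xi=p/\eta .
\end{equation}

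Finally we need the state of two spins $i<j$. Put $d_x=K_{xx}$ and $v_x=d_x(1-d_x)$. By Wick's theorem the probabilities of the four occupation patterns are
\begin{equation}\label{eq-P}
\begin{aligned}
P_{11}&=d_id_j-K_{ij}^2,& P_{00}&=(1-d_i)(1-d_j)-K_{ij}^2,\\
P_{10}&=d_i(1-d_j)+K_{ij}^2,\qquad& P_{01}&=(1-d_i)d_j+K_{ij}^2 .
\end{aligned}
\end{equation}
The only coherence is $\Gamma_{ij}=\langle S_i^+S_j^-\rangle$, and the concurrence is \cite{Wootters}
\begin{equation}\label{eq-C}
C(i,j)=2\max\big\{0,\ |\Gamma_{ij}|-\sqrt{P_{00}P_{11}}\big\}.
\end{equation}
The off-diagonal elements of $H_{XX}$ are nonpositive, so the finite-chain ground states have nonnegative amplitudes. Since $K_{ij}$ is the same sum of products of amplitudes as $\Gamma_{ij}$, but with Jordan-Wigner signs,
\begin{equation}\label{eq-PF}
\Gamma_{ij}\ge|K_{ij}| .
\end{equation}
For neighbors we write $g_n=2\Gamma_{n,n+1}=2K_{n,n+1}$ and $C_n=C(n,n+1)$.

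\section{Quantum Criticality and Entanglement}\label{sec-ent}

\subsection{Quantum Criticality Characterized by the Concurrence}

If some $t_n$ vanishes, the chain falls into pieces of at most $p$ sites and cannot be critical. Otherwise let
\begin{equation}
s=\sum_{n=1}^p(-1)^n\ln c_n
\end{equation}
measure the imbalance between even and odd bonds.

\begin{theorem}\label{th-xi}
For every period, $\cosh(p/\xi)\ge\cosh s\big/\prod_{n=1}^p|\sin\theta_n|$. Hence $\xi$ can diverge only if all $\cos\theta_n\to0$ and $s\to0$.
\end{theorem}

\emph{Proof.} Expand $\det h(k)$ in permutations. The part independent of $k$ is a sum over sets $M$ of disjoint bonds of the $p$-site ring. The uncovered sites include equally many even and odd ones, so all terms have the same sign, and
\begin{equation}\label{eq-match}
\Delta(0)\prod_{n=1}^pt_n=\sum_M\ \prod_{n\in M}t_n^2\prod_{x\ {\rm uncovered}}m_x .
\end{equation}
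Insert $m_x=c_{x-1}^2+c_x^2$. The terms involving only odd bonds add up to $\prod_{\rm odd}(t_n^2+c_n^4)=\prod_{\rm odd}c_n^2$, and likewise for the even bonds. Dropping all other terms gives $\Delta(0)\prod t_n\ge2\cosh s\prod c_n$. $\Box$

To resolve the remaining point, set $c_n=\varepsilon\tau_n$ and let $(\varepsilon,\tau)\to(0,\tau^*)$ with all $\tau_n^*>0$. The matrix $h/\varepsilon$, which defines the same state as $h$, has hoppings and field strengths
\begin{equation}\label{eq-scaled}
\tilde t_n=\tau_n\sqrt{1-\varepsilon^2\tau_n^2},\qquad \tilde m_n=\varepsilon(\tau_{n-1}^2+\tau_n^2).
\end{equation}
It converges to the matrix $h^*$ with hoppings $\tau_n^*$ and no field. A star will denote limiting values. The polynomial $\Delta^*$ of $h^*$ is even, and the expansion leading to Eq.~(\ref{eq-match}) gives
\begin{equation}\label{eq-beta}
\Delta^*(z)=2\cosh s^*-z^2/\beta_*^2+O(z^4),\qquad \beta_*>0 .
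\end{equation}
Thus $\eta\to|s^*|$. On the cone $s^*=0$ the two central bands touch with dispersion $\pm\beta_*|k|$, so $\beta_*$ is the Fermi velocity.

The periodic matrix $h^*$ has no eigenvalues, so the entries of $K$ converge. From $\Sigma h^*\Sigma=-h^*$ we get $d_x^*=1/2$, and
\begin{equation}\label{eq-Cstar}
C_n^*=\max\big\{0,\ g_n^*-\tfrac12(1-g_n^{*2})\big\}.
\end{equation}

\begin{theorem}\label{th-crit}
Let $(\varepsilon,\tau)\to(0,\tau^*)$ in any manner.

(a) If $s^*\ne0$, then $\xi\to p/|s^*|$, and all $C_n$ are Lipschitz functions of $\tau$ near $\tau^*$, uniformly for small $\varepsilon$.

(b) If $s^*=0$, then $\xi\to\infty$. For every bond with $C_n^*>0$ and every $l=1,\dots,p$,
\begin{equation}\label{eq-log}
\frac{1}{\ln\xi}\,\frac{\partial C_n}{\partial\ln\tau_l}\ \longrightarrow\ (-1)^{n+l}\,\frac{\beta_*(1+g_n^*)}{\pi\tau_n^*}.
\end{equation}

(c) Such a bond always exists: the bond with the largest $\tau_n^*$ has $C_n^*\ge1/\sqrt5-2/5>0$.
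\end{theorem}

\emph{Proof.} Cut the bond $n$ of $h^*$, and let $iF_L$ and $iF_R$ be the Green functions at the ends of the two half-chains at $z=i\omega$. Restoring the bond and using Eq.~(\ref{eq-K}) gives
\begin{equation}
g_n^*=\frac2\pi\int_0^\infty\frac{\tau_n^*F_LF_R}{1+\tau_n^{*2}F_LF_R}\,d\omega .
\end{equation}
Each $F$ obeys a recursion $F=1/(\omega+\tau^2F')$, where $\tau$ is the next hopping and $0<F'\le1/\omega$. In particular every $g_n^*$ is positive. Rescale the largest hopping to 1. Then $F\ge\omega/(1+\omega^2)$, and on the strongest bond
\[
g_n^*\ge\frac2\pi\int_0^\infty\frac{\omega^2\,d\omega}{\omega^4+3\omega^2+1}=\frac1{\sqrt5}.
\]
This proves (c).

The matrix $1-2K$ is orthogonal, so $g_{n-1}^{*2}+g_n^{*2}\le1$ and $g_n^*<1$. Therefore $P_{00}$ and $P_{11}$ are positive near the limit, and $g_n-2\sqrt{P_{00}P_{11}}$ is a smooth function of $(g_n,d_n,d_{n+1})$. If $s^*\ne0$, then $h^*$ is invertible and $K$ is analytic in $(\varepsilon,\tau)$. This proves (a).

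For (b), the limiting derivative of this smooth function with respect to $g_n$ is $1+g_n^*$. Its limiting derivatives with respect to $d_n$ and $d_{n+1}$ vanish, by the symmetry $d\to1-d$. Appendix~\ref{app-energy} shows that $\partial d_x/\partial\ln\tau_l=O(\ln\xi)$ and that $(\partial g_n/\partial\ln\tau_l)/\ln\xi\to(-1)^{n+l}\beta_*/(\pi\tau_n^*)$. The chain rule gives Eq.~(\ref{eq-log}). $\Box$

For $p=2$ the critical directions are $|\cos\theta_1|=|\cos\theta_2|$. The singular point seen in Ref.~\cite{Hu} is thus the apex of a cone along which a continuous QPT is approached.

\subsection{Entanglement Range for Arbitrary Period}

The next result does not use the special form of the Yang-Baxter couplings.

\begin{theorem}\label{th-range}
Let $t_n$ and $b_n$ in Eq.~(\ref{eq-XX}) be any real sequences of period $p$ such that $0$ is not in the spectrum of $h$. Then $C(i,j)=0$ whenever $|i-j|\ge60p$. In particular, $R<60p$ in every Yang-Baxter chain of period $p$. Conversely, for every even $p$ there are Yang-Baxter chains with $C(1,p)$ arbitrarily close to $1$.
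\end{theorem}

Decay of correlations is not enough to prove this. The length $\xi$ is unbounded, and a spin may be almost fully polarized, so that the threshold $\sqrt{P_{00}P_{11}}$ in Eq.~(\ref{eq-C}) is arbitrarily small. All estimates must therefore be relative to the variances $v_i$ and $v_j$. We first remove the Jordan-Wigner string from the problem.

\begin{lemma}\label{lem-sep}
Consider a free-fermion state whose correlation matrix $K$ is a real projector. If for some $i\le x_0<j$
\begin{equation}\label{eq-crit}
K_{ij}^2\le\frac{v_iv_j}{25},\qquad \sum_{x>x_0}K_{xi}^2\le\frac{v_i}{9},\qquad \sum_{x\le x_0}K_{xj}^2\le\frac{v_j}{9},
\end{equation}
then $C(i,j)=0$.
\end{lemma}

\emph{Proof.} If $v_iv_j=0$, one spin is pure and there is nothing to prove. Otherwise Eqs.~(\ref{eq-P}) and (\ref{eq-crit}) give
\begin{equation}\label{eq-PP}
P_{10}P_{01}=P_{00}P_{11}+K_{ij}^2,\qquad P_{10}P_{01}\ge v_iv_j,\qquad P_{11}\ge\tfrac{24}{25}\,d_id_j .
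\end{equation}

The idea is to find a measurement on the other spins that partly reveals whether the pair is in the pattern $10$ or $01$. Let $\Pi$ be a projector acting on the other spins, with probabilities $q$ and $q'$ conditional on these two patterns. Apply the Cauchy-Schwarz inequality separately to $\langle\Pi S_i^+S_j^-\rangle$ and $\langle(1-\Pi)S_i^+S_j^-\rangle$. This yields
\[
|\Gamma_{ij}|^2\le P_{10}P_{01}\Big[\sqrt{qq'}+\sqrt{(1-q)(1-q')}\Big]^2\le P_{10}P_{01}\big[1-(q-q')^2\big].
\]
If $|q-q'|\ge1/5$, then $P_{10}P_{01}(q-q')^2\ge K_{ij}^2$, so $|\Gamma_{ij}|^2\le P_{00}P_{11}$ by Eq.~(\ref{eq-PP}). It remains to construct such a $\Pi$.

By Wick's theorem, conditioning on an occupied site $x$ gives the free-fermion state with matrix $K-K_{\cdot x}K_{x\cdot}/d_x$ on the remaining sites. Conditioning on an empty site gives $K+K_{\cdot x}K_{x\cdot}/(1-d_x)$. Both are projectors, and their difference is the projector onto the unit vector $K_{\cdot x}/\sqrt{v_x}$. Let $\mathbf u$ and $\mathbf w$ be the columns $i$ and $j$ of $K$ with the entries at $i$ and $j$ removed. Conditioning twice, in an obvious notation,
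\begin{equation}\label{eq-ff}
K^{10}=K^{11}+\mathbf f\mathbf f^T,\quad K^{01}=K^{11}+\mathbf f'\mathbf f'^T,\quad
\mathbf f=\frac{d_i\mathbf w-K_{ij}\mathbf u}{\sqrt{P_{10}P_{11}}},\quad
\mathbf f'=\frac{d_j\mathbf u-K_{ij}\mathbf w}{\sqrt{P_{01}P_{11}}},
\end{equation}
where $\mathbf f$ and $\mathbf f'$ are unit vectors.

Since $K^2=K$, we have $\|\mathbf u\|^2\le v_i$. Also $P_{10}P_{11}\ge\frac{24}{25}d_i^2v_j$ and $v_i\le d_i$. Hence Eq.~(\ref{eq-crit}) implies
\[
\sum_{x\le x_0}f_x^2\le\frac{25}{24}\Big(\frac13+\frac15\Big)^2=\frac8{27},
\qquad\text{and likewise}\qquad \sum_{x>x_0}f_x'^2\le\frac8{27}.
\]
So $\sum_{x>x_0}(f_x^2-f_x'^2)\ge11/27$. One of the two intervals $(x_0,j)$ and $(j,\infty)$, call it $J$, contributes at least $11/54>1/5$ to this sum.

Let $\psi$ be the normalized restriction of $\mathbf f$ to $J$, and let $\Pi=\sum_{x,y\in J}\psi_x\psi_ya_x^\dagger a_y$. This projector is even in the fermions and $J$ is an interval, so it acts only on the spins in $J$. By Eq.~(\ref{eq-ff}),
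\[
q-q'=(\psi\cdot\mathbf f)^2-(\psi\cdot\mathbf f')^2\ge\sum_{x\in J}(f_x^2-f_x'^2)>\tfrac15 .\qquad\Box
\]

\emph{Proof of Theorem~\ref{th-range}.} If some $t_n=0$, the state is a product over pieces of at most $p$ sites. If all bands are full or all are empty, it is a product over sites. In the remaining case we may take $t_n>0$, and the Fermi level lies between two bands. Appendix~\ref{app-green} shows that for $j-i\ge60p$ the conditions (\ref{eq-crit}) then hold with $x_0=i+30p$. Lemma~\ref{lem-sep} gives $C(i,j)=0$.

For the converse we use the weak end bonds of Ref.~\cite{Campos}. Take $c_p=0$, $c_1=c_{p-1}=\varepsilon\delta$, and $c_n=\varepsilon$ otherwise. As $\varepsilon\to0$, each cell becomes an open chain with no field and with hoppings $(\delta,1,\dots,1,\delta)$, whose matrix is invertible. For $p=2$ this is a maximally entangled dimer. For $p\ge4$, let $\delta\to0$. Exactly two eigenvalues tend to zero, they have opposite signs, and their eigenvectors concentrate on the sites $1$ and $p$. Each eigenvector has equal weight on the even and odd sites, so $|K_{1p}|\to1/2$. Equations (\ref{eq-P})--(\ref{eq-PF}) give $C(1,p)\to1$. By continuity, $c_p$ may also be taken small and nonzero. $\Box$

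The concurrence is continuous in $K$, so the bound also holds in the critical states with $s^*=0$. The condition on the Fermi level cannot be dropped, because of the divergence near saturation found in Ref.~\cite{Amico06}.

\subsection{Exact Range in the Alternating Chain}

For $p=2$ the field strength $m_n=m$ is uniform, and $h$ is the Rice-Mele Hamiltonian \cite{Rice}. Here the lower bound $p-1$ is the exact answer.

\begin{theorem}\label{th-alt}
For $p=2$ and all $m>0$, $t_1,t_2\ge0$, one has $C(i,j)=0$ whenever $|i-j|\ge2$.
\end{theorem}

\emph{Proof.} We may assume $t_1t_2>0$. Let $Q=1-2K=h(h^2)^{-1/2}$ and $A=m^2+t_1^2+t_2^2$. The matrix $h^2$ has diagonal entries $A$ and couples only second neighbors, with strength $t_1t_2$. For $r\ge0$ this gives
\begin{equation}
\begin{aligned}
Q_{n,n+2r}&=(-1)^{n+r}y_r,& y_r&=mI_r,\\
Q_{n,n+2r+1}&=(-1)^{r+1}g_{n,r},\qquad& g_{n,r}&=t_nI_r-t_{n-1}I_{r+1},
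\end{aligned}
\end{equation}
with $g_{n,0}=g_n$ and
\begin{equation}
I_r=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{\cos rk}{\sqrt{A-2t_1t_2\cos k}}
=\frac1\pi\int_0^{\lambda_0}\frac{\lambda^{r-1/2}\,d\lambda}{\sqrt{t_1t_2(1+\lambda^2)-A\lambda}} .
\end{equation}
The second form follows by shrinking the contour $\lambda=e^{ik}$ onto the cut, and $\lambda_0$ is the smaller root of the quadratic. The quadratic is negative at $t_1/t_2$ and at $t_2/t_1$, so $t_n-t_{n-1}\lambda>0$ on the cut. Both $I_r$ and $g_{n,r}$ are therefore moments of positive measures on $[0,\lambda_0]$. In particular they are positive and log-convex in $r$.

Put $X_{ij}=2\Gamma_{ij}=\langle\sigma_i^x\sigma_j^x\rangle$. We claim that for $j-i\ge2$
\begin{equation}\label{eq-claim}
X_{ij}^2+y_0^2Q_{ij}^2\le g_1^2g_2^2 .
\end{equation}
This suffices. Row $i$ of $Q$ is a unit vector containing entries of modulus $y_0$, $g_1$, $g_2$ and $|Q_{ij}|$, so $1-y_0^2-Q_{ij}^2\ge2g_1g_2$. By Eq.~(\ref{eq-P}), $16P_{00}P_{11}$ equals $(1-y_0^2-Q_{ij}^2)^2$ at odd distances and $(1-y_0^2-Q_{ij}^2)^2-4y_0^2Q_{ij}^2$ at even distances. In both cases Eq.~(\ref{eq-claim}) gives $16P_{00}P_{11}\ge4X_{ij}^2=16\Gamma_{ij}^2$.

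To prove the claim, use the formula $X_{ij}=\det(-Q_{x,y+1})_{i\le x,y<j}$ of Ref.~\cite{LSM}. At distance two it reads $X_{n,n+2}=g_1g_2-y_0y_1$. Since $X_{n,n+2}\ge0$ by Eq.~(\ref{eq-PF}), the claim holds there.

At distance three, with $a=g_n$, $b=g_{n+1}$ and $a'=g_{n,1}$, the determinant is
\[
X_{n,n+3}=a^2b-2ay_0y_1-by_1^2+a'(y_0^2+b^2).
\]
The inequality $I_0I_2\ge I_1^2$ gives $a'y_0\le ay_1$. Hence $X_{n,n+3}\le ab(a+\chi b)$, where $\chi=a'/a$. Log-convexity gives $g_{n,r}\ge a\chi^r$, so the normalization of row $n$ implies $\chi<1$ and $a^2/(1-\chi^2)+b^2\le1-y_0^2$. By the Cauchy-Schwarz inequality, $a+\chi b\le\sqrt{1-y_0^2}$. For both parities of $n$ we conclude that
\begin{equation}\label{eq-X3}
X_{n,n+3}\le g_1g_2\sqrt{1-y_0^2}.
\end{equation}

Larger distances follow from reflection positivity \cite{FILS}, which was applied to the staggered $XX$ model in Ref.~\cite{ALSSY}. Let $x\mapsto\bar x$ be the reflection in the midpoint of any bond. On a symmetric interval, Eq.~(\ref{eq-Hreal}) has the form $H_0\otimes1+1\otimes H_0-t(S^+\otimes S^++S^-\otimes S^-)$ with real matrices. For real $F$, the Trotter expansion writes the thermal average of $F\otimes F$ as a limit of sums of squares. The positivity passes to the ground state and to the infinite chain. Since $\sigma^x$ is unaffected by the flip of the odd spins,
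\begin{equation}\label{eq-RP}
X_{xy}^2\le X_{x\bar x}X_{\bar yy}
\end{equation}
whenever the bond lies between $x$ and $y$.

Choose $x=n$, $\bar x=n+2r-1$ and $y=n+2r+1$, so that $\bar y=n-2$. By periodicity, Eq.~(\ref{eq-RP}) says that $X_{n,n+2r+1}$ is log-convex in $r$. Being bounded, it is nonincreasing. For an even distance $D\ge4$, choose the bond so that the two distances on the right of Eq.~(\ref{eq-RP}) are $D-1$ and $D+1$. Thus the bound (\ref{eq-X3}) holds at every distance from three on. Together with $|Q_{ij}|\le X_{ij}$, it bounds the left side of Eq.~(\ref{eq-claim}) by $g_1^2g_2^2(1-y_0^4)$. $\Box$

\section{Conclusion and Discussion}\label{sec-concl}

In the periodic Yang-Baxter chain, the strength and the range of pairwise entanglement are set by different lengths. The strength responds to the correlation length: along the critical cone its derivative grows as $\ln\xi$, and this signal is always present on the strongest bond. The range is limited by the period alone. The largest range among all chains of even period $p$ lies between $p-1$ and $60p$, and it equals $1$ for $p=2$. The restriction to nearest neighbors in Ref.~\cite{Hu} is therefore exact for their model, but it fails for every larger even period.

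The upper bound applies to all periodic $XX$ chains with the Fermi level in a gap. No choice of periodic bonds and fields in this class, even arbitrarily close to a QPT, can entangle two spins across more than a fixed number of cells. The constant $60$ is not optimized. We expect the exact maximum to be $p-1$ for every even $p$, but have proved this only for $p=2$.

\appendix

\section{Calculation of the singular part of the energy}\label{app-energy}

Let $s^*=0$, and treat the $\ln\tilde t_n$ and $\tilde m_n$ of Eq.~(\ref{eq-scaled}) as independent real coordinates $\mathbf q$ near their limit $\mathbf q^*$. Let $\mathcal E(\mathbf q)$ be the sum of the lower $p/2$ Bloch eigenvalues, averaged over $k$. When the gap is open, the Hellmann-Feynman theorem gives
\begin{equation}\label{eq-HF}
\partial\mathcal E/\partial\ln\tilde t_n=-\tilde t_ng_n,\qquad \partial\mathcal E/\partial\tilde m_x=(-1)^xd_x .
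\end{equation}

By Eq.~(\ref{eq-beta}), $\Delta$ has a nondegenerate maximum near $z=0$. Its value $2\cosh\eta$ is analytic in $\mathbf q$ and at least 2, so its gradient is $O(\eta)$. Put $u=2\cosh\eta-2\cos k$, which is comparable to $\eta^2+k^2$. In an analytic coordinate $\zeta(z)$ with $\Delta=2\cosh\eta-\zeta^2$, the two central eigenvalues lie at $\zeta=\pm\sqrt u$. They therefore have the form
\[
B_0(u,\mathbf q)\pm\sqrt u\,B_1(u,\mathbf q),
\]
with $B_0,B_1$ analytic and $B_1(0,\mathbf q^*)=\beta_*$. The sum of the lower eigenvalues is analytic except for the term $-\sqrt u\,B_1$ near $k=0$.

For any two coordinate derivatives $\partial$ and $\partial'$,
\[
\partial\partial'\big(\sqrt u\,B_1\big)=\frac{B_1(0,\mathbf q)\,\partial\partial'\cosh\eta}{\sqrt u}+O\big(\eta^2u^{-3/2}\big)+O(1).
\]
The error terms have bounded integrals over $k$, while $\int u^{-1/2}dk/2\pi=\pi^{-1}\ln(1/\eta)+O(1)$. Hence
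\begin{equation}
\frac{\partial\partial'\mathcal E}{\ln\xi}\ \longrightarrow\ -\frac{\beta_*}{\pi}\,\partial\partial'\cosh\eta\,\Big|_{\mathbf q^*}.
\end{equation}
At $\tilde m=0$ we have $\cosh\eta=\cosh\big[\sum_n(-1)^n\ln\tilde t_n\big]$. Its second derivative with respect to $\ln\tilde t_n$ and $\ln\tilde t_l$ at $\mathbf q^*$ is $(-1)^{n+l}$. Finally, $\partial\ln\tilde t_n/\partial\ln\tau_l\to\delta_{nl}$ and $\partial\tilde m_x/\partial\ln\tau_l\to0$. With Eq.~(\ref{eq-HF}), this gives the two statements used in Theorem~\ref{th-crit}(b).

\section{Calculation of the uniform bounds on the Fermi projector}\label{app-green}

Let $h$ be any tridiagonal matrix of period $p$ with $t_n>0$ and with the Fermi level between two bands. Shift the energy so that the maximum of $\Delta$ in this gap lies at $z=0$. This does not change $K$. Then $\Delta(0)=2\cosh\eta$ and $\Delta'(0)=0$, and we define $\beta>0$ by $\beta^{-2}=-\Delta''(0)/\Delta(0)$.

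For $z=i\omega$, write $\Delta(z)=\lambda+1/\lambda$ with $|\lambda|=e^{-\kappa}<1$. We use two standard facts \cite{Teschl}. First, $G$ is built from the two Floquet solutions, so
\begin{equation}\label{eq-Floq}
|G_{x+p,y}|=e^{-\kappa}|G_{xy}|\quad(x\ge y),\qquad |G_{x-p,y}|=e^{-\kappa}|G_{xy}|\quad(x\le y).
\end{equation}
Second, let $E_b$ be the eigenvalues of $h(k)$ and $\rho_b\ge0$ the weights of its eigenvectors on a site $x$. Cramer's rule and an average over $k$ give
\begin{equation}\label{eq-Gk}
\mathcal G_k(z):=\sum_{b=1}^p\frac{\rho_b}{E_b-z}=\frac{D_x(z)}{\Delta(z)-2\cos k},\qquad G_{xx}(z)=\frac{D_x(z)}{1/\lambda-\lambda}.
\end{equation}
Here $D_x$ is proportional to the characteristic polynomial of the $p-1$ sites between $x$ and $x+p$, and does not depend on $k$. By eigenvalue interlacing it has a zero $\mu$ in the closure of the Fermi gap.

\emph{Position of the bands.} Let $\gamma=-\cos k\in[0,1]$. The $E_b$ are the zeros of $\Delta+2\gamma$. Differentiating this polynomial at $z=0$ gives
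\begin{equation}\label{eq-sums}
\sum_b\frac1{E_b}=0,\qquad \sum_b\frac1{E_b^2}=\frac{\cosh\eta}{\beta^2(\cosh\eta+\gamma)}\le\frac{\cosh\eta}{\beta^2(1+\gamma)} .
\end{equation}
Put $x_b=\mu/E_b<1$ and $\ell(x)=-x-\ln(1-x)\ge0$. Since $\sum_bx_b=0$ and $\Delta(\mu)\ge2$,
\begin{equation}\label{eq-ell}
\sum_b\ell(x_b)=\ln\frac{\Delta(0)+2\gamma}{\Delta(\mu)+2\gamma}\le\ln\cosh\eta\le\min\{\eta,\eta^2/2\}.
\end{equation}
If $x_b\ge0$, then $\ell(x_b)\ge x_b^2/2$, so $x_b\le\eta$ and $-\ln(1-x_b)=x_b+\ell(x_b)\le2\eta$. Thus, for all $b$,
\begin{equation}\label{eq-dist}
|E_b-\mu|\ge e^{-2\eta}|E_b| .
\end{equation}

Now take $\gamma=0$, so that $\sum_bx_b^2=Y^2$ with $Y=|\mu|/\beta$. The function $\ell(x)/x^2=\int_0^1t\,dt/(1-tx)$ is increasing and $x_b\ge-Y$. Therefore $\sum_b\ell(x_b)\ge\ell(-Y)\ge\frac12\ln^2(1+Y)$, and Eq.~(\ref{eq-ell}) gives $Y\le e^\eta-1\le e^\eta\tanh\eta$. Still with $\gamma=0$,
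\[
4\cosh^2\kappa\ge|\Delta(i\omega)|^2=4\cosh^2\eta\prod_b\Big(1+\frac{\omega^2}{E_b^2}\Big)\ge4\cosh^2\eta\,\Big(1+\frac{\omega^2}{\beta^2}\Big).
\]
Combining the last two estimates,
\begin{equation}\label{eq-kappa}
\sinh^2\kappa\ge\sinh^2\eta+\frac{\omega^2}{\beta^2},\qquad |i\omega-\mu|\le\frac{\beta e^\eta\sinh\kappa}{\cosh\eta}.
\end{equation}

\emph{The diagonal Green function.} Suppose $d_x\le1/2$, so that $d_x\le2v_x$. In the opposite case, exchange the roles of the filled and empty bands. The average of $\sum_{E_b<0}\rho_b$ over $k$ is $d_x$. Half of the Brillouin zone has $\cos k\le0$, so we can fix such a $k$ with $\sum_{E_b<0}\rho_b\le4v_x$.

The key point is that $\mathcal G_k(\mu)=0$, which ties the empty bands to the filled ones:
\[
\sum_{E_b>0}\frac{\rho_b}{|E_b-\mu|}=\sum_{E_b<0}\frac{\rho_b}{|E_b-\mu|}\le\frac{4v_xe^{2\eta}}{\min_b|E_b|}.
\]
The inequality uses Eq.~(\ref{eq-dist}). Subtracting $\mathcal G_k(\mu)$ from $\mathcal G_k(i\omega)$ and using Eqs.~(\ref{eq-sums}) and (\ref{eq-kappa}), we find
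\[
|\mathcal G_k(i\omega)|\le|i\omega-\mu|\sum_b\frac{\rho_b}{|E_b|\,|E_b-\mu|}\le\frac{8v_xe^{2\eta}|i\omega-\mu|}{\min_bE_b^2}\le\frac{8v_xe^{3\eta}\sinh\kappa}{\beta(1+\gamma)} .
\]
By Eq.~(\ref{eq-Gk}), $G_{xx}=\mathcal G_k\,(1+2\gamma\lambda+\lambda^2)/(1-\lambda^2)$, and the last factor has modulus at most $(1+\gamma)\coth\kappa$. Since $\eta\le\kappa$, we obtain $|G_{xx}(i\omega)|\le8v_xe^{4\kappa}/\beta$. The resolvent identity then gives
\begin{equation}\label{eq-norm}
\sum_y|G_{yx}(i\omega)|^2=\frac{\mathrm{Im}\,G_{xx}(i\omega)}{\omega}\le\frac{8v_xe^{4\kappa}}{\beta\omega}.
\end{equation}

\emph{The three conditions.} Let $j-i\ge60p$ and $x_0=i+30p$. By Eq.~(\ref{eq-Floq}), restricting column $i$ of $G$ to $x>x_0$, or column $j$ to $x\le x_0$, leaves at most $e^{-30\kappa}$ times its norm. Substitute $\omega=\beta\sinh\alpha$, so that $\kappa\ge\alpha$ by Eq.~(\ref{eq-kappa}). The first formula of Eq.~(\ref{eq-K}) and Eq.~(\ref{eq-norm}) give
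\[
\Big(\sum_{x>x_0}K_{xi}^2\Big)^{1/2}\le\frac{\sqrt{8v_i}}{\pi}\int_0^\infty\frac{e^{-28\alpha}\cosh\alpha}{\sqrt{\sinh\alpha}}\,d\alpha
\le\frac{\sqrt{8v_i}}{\pi}\int_0^\infty\frac{e^{-27\alpha}}{\sqrt\alpha}\,d\alpha=\sqrt{\frac{8v_i}{27\pi}}\le\frac{\sqrt{v_i}}3 .
\]
The same estimate holds for column $j$ on $x\le x_0$.

For $K_{ij}$, split the sum $(G^2)_{ij}=\sum_xG_{xi}G_{xj}$ at $x_0$ and apply the Cauchy-Schwarz inequality to each part. This gives $|(G^2)_{ij}|\le16\sqrt{v_iv_j}\,e^{-26\kappa}/(\beta\omega)$. By the second formula of Eq.~(\ref{eq-K}),
\[
|K_{ij}|\le\frac{16\sqrt{v_iv_j}}{\pi}\int_0^\infty e^{-26\alpha}\cosh\alpha\,d\alpha=\frac{416}{675\pi}\sqrt{v_iv_j}\le\frac{\sqrt{v_iv_j}}5 .
\]
These are the conditions (\ref{eq-crit}).

\begin{thebibliography}{99}
\bibitem{Amico08} L. Amico, R. Fazio, A. Osterloh, and V. Vedral, Rev. Mod. Phys. \textbf{80}, 517 (2008).
\bibitem{Osterloh} A. Osterloh, L. Amico, G. Falci, and R. Fazio, Nature \textbf{416}, 608 (2002).
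\bibitem{Osborne} T. J. Osborne and M. A. Nielsen, Phys. Rev. A \textbf{66}, 032110 (2002).
\bibitem{Wu} L.-A. Wu, M. S. Sarandy, and D. A. Lidar, Phys. Rev. Lett. \textbf{93}, 250404 (2004).
\bibitem{Yang} M.-F. Yang, Phys. Rev. A \textbf{71}, 030302(R) (2005).
\bibitem{Amico06} L. Amico, F. Baroni, A. Fubini, D. Patan\`e, V. Tognetti, and P. Verrucchi, Phys. Rev. A \textbf{74}, 022322 (2006).
\bibitem{Campos} L. Campos Venuti, S. M. Giampaolo, F. Illuminati, and P. Zanardi, Phys. Rev. A \textbf{76}, 052328 (2007).
\bibitem{Hide} J. Hide, Y. Nakata, and M. Murao, arXiv:1201.4251.
\bibitem{Parez} G. Parez and W. Witczak-Krempa, arXiv:2402.06677.
\bibitem{Scalet} S. O. Scalet, arXiv:2602.20694.
\bibitem{Ferydouni} R. Ferydouni, T. Jackson, and S. O. Scalet, arXiv:2610.17038.
\bibitem{Chen} J.-L. Chen, K. Xue, and M.-L. Ge, Phys. Rev. A \textbf{76}, 042324 (2007).
\bibitem{Hu} M.-G. Hu, K. Xue, and M.-L. Ge, arXiv:0807.2087.
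\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices} (American Mathematical Society, Providence, 2000), Chap. 7.
\bibitem{Derzhko} O. Derzhko, J. Richter, and O. Zaburannyi, Physica A \textbf{282}, 495 (2000).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{115}, 809 (1959).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998); K. M. O'Connor and W. K. Wootters, Phys. Rev. A \textbf{63}, 052302 (2001).
\bibitem{Rice} M. J. Rice and E. J. Mele, Phys. Rev. Lett. \textbf{49}, 1455 (1982).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\end{thebibliography}

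\end{document}
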